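\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Chow ring of $BSO(2n,\C)$\\ from the Projective Bundle Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
ABSTRACT. We give a short proof of Field's presentation of the integral Chow
ring of $BSO(2n,\C)$. On the projective space of the standard representation,
we multiply by the $(2n-1)^{st}$ power of the hyperplane class and push
forward. This operation maps onto $CH^*BSO(2n)$, and it is also the recursive
step in the construction of the Edidin--Graham class. One localization
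sequence then shows that this class and the Chern classes generate, with no
auxiliary cycle to construct and identify.
\end{quote}
}

All groups and varieties below are over $\C$, and Chow rings have integer
coefficients. The Chow ring of a classifying space is understood in the sense
of Totaro \cite{Totaro}. We denote by $c_j$ the Chern classes of the standard
representation of $SO(2n)$, and by $\chi_n\in H^{2n}(BSO(2n),\Z)$ the Euler
class.

Our purpose is a simpler proof of the following theorem.

\begin{theorem}[Field \cite{Field}]\label{main}
For every $n\geq 1$,
$$CH^*BSO(2n)\cong \Z[c_2,\ldots,c_{2n},y_n]/
(2c_{odd},\ y_nc_{odd},\ y_n^2-(-1)^n2^{2n-2}c_{2n}).$$
Here $y_n$ is the characteristic class of Edidin and Graham \cite{EG}. The
class map to $H^*(BSO(2n),\Z)$ is injective and sends $y_n$ to
$2^{n-1}\chi_n$.
\end{theorem}

(We write the last relation as in \cite{MV}. The introduction of \cite{Field}
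prints the opposite sign, which amounts to replacing the generator $c_{2n}$ by
$-c_{2n}$. For $n=1$ one sees directly that $c_2=-y_1^2$.)

The case $n=2$ is due to Pandharipande \cite{Pand}. Field's proof starts from
the Chow ring of $Gl(2n)/SO(2n)$, which she computes in a separate paper
\cite{Field2} using Borel orbits. A further induction identifies the cycle
found there with the Edidin--Graham class.

The simplest earlier proof we know, and the closest to ours, is that of Molina
Rojas and Vistoli \cite{MV}. It is valid in any characteristic other than $2$;
for characteristic $2$ see Karpenko \cite{Karpenko}. Following Vezzosi's
stratification method \cite{Vezzosi}, they divide $\C^{2n}$ into the origin,
the punctured null cone, and the complement of the cone. Their new generator
is the push-forward of $y_{n-1}$ from the punctured cone, and it too has to be
compared with the Edidin--Graham class.

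From \cite{MV} we take the idea of passing to smaller orthogonal groups by
separating isotropic from non-isotropic directions. The two stabilizers we
need also appear, in affine form, in the account of that method by Harada and
Nakada \cite{HN}. What we add is a way of returning from the strata to
$BSO(2n)$ which produces the Edidin--Graham class itself, so that the
comparison step of both earlier proofs disappears. There are two smaller
savings. We need only two strata, each of them a single orbit. Also, the
relations require no calculation on the isotropic flag bundle.

\section{Outline of the Argument}

Section 2 lists the standard facts we use. No result of \cite{Field},
\cite{Field2} or \cite{MV} about $SO(2n)$ is among them.

Let $\pi$ be the map from the projective space $\bP$ of the standard
representation to a point, and let $h$ be the equivariant hyperplane class.
The proof rests on the operation
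$$x\longmapsto \pi_*(h^{2n-1}x)$$
from the equivariant Chow ring of $\bP$ to $CH^*BSO(2n)$. In section 3 we see
that it takes $y_{n-1}$, placed on the quadric of isotropic lines, to $y_n$.
This gives the relation $y_nc_{odd}=0$ and the image of $y_n$ in cohomology.

The operation is surjective, and modulo Chern classes it kills every multiple
of $h$. Off the quadric, every class is a polynomial in $h$ and the $c_j$. In
section 4 we conclude that $y_n$ and the $c_j$ generate. As in \cite{Field},
ordinary cohomology then shows that no relations are missing.

\section{Notation and standard results}

For a smooth variety $X$ with an action of a linear algebraic group $G$, let
$CH^*_G(X)$ be the equivariant Chow ring \cite{EG2}, so that
$CH^*_G(pt)=CH^*BG$. In each degree it is the Chow group of an ordinary
quotient $(X\times W)/G$, with $W$ a suitable open set in a representation.
Thus homotopy invariance and the Whitney and projection formulas hold, and the
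class map $\cl$ to equivariant cohomology respects products, pull-backs,
proper push-forwards and Chern classes \cite{Fulton}. We also use the
following facts \cite{EG2,Fulton,Totaro}.

\begin{itemize}
\item[(a)] If $Y\subset X$ is closed and invariant, the restriction
$CH^*_G(X)\to CH^*_G(X-Y)$ is surjective, and its kernel consists of the
classes pushed forward from $Y$.

\item[(b)] Let $V$ be a representation of dimension $r$. Let
$\pi:\bP(V)\to pt$ be its space of lines, $L$ the tautological line bundle,
and $h=c_1(L^\vee)$. Then
$$\pi_*(h^{r-1})=1,\qquad h^r+c_1(V)h^{r-1}+\cdots+c_r(V)=0.$$

\item[(c)] Restriction to the base point gives $CH^*_G(G/H)\cong CH^*BH$. If
$M$ is a Levi factor of $H$, restriction gives $CH^*BH\cong CH^*BM$. Both
statements also hold in cohomology.

\item[(d)] $CH^*BGl(m)$ is the polynomial ring on the Chern classes, and
$CH^*B(\C^*\times H)$ is the polynomial ring over $CH^*BH$ on the first Chern
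class of a generating character of $\C^*$.
\end{itemize}

The next lemma and its proof are Totaro's \cite{Totaro}; see also \cite{Pand}.

\begin{lemma}\label{orth}
The Chern classes of the standard representation generate the ring
$CH^*BO(m)$.
\end{lemma}

\begin{proof}
The space $Gl(m)/O(m)$ of non-degenerate quadratic forms is open in the
representation of $Gl(m)$ on all quadratic forms. By homotopy invariance, (a)
and (c), the map $CH^*BGl(m)\to CH^*BO(m)$ is surjective.
\end{proof}

From topology we need only the following classical facts
\cite[\S\S 9, 12, 14, 15]{MS}.

\begin{itemize}
\item[(e)] The Euler class is multiplicative on direct sums, and
$\chi_n^2=(-1)^nc_{2n}$ in integral cohomology. There are polynomial rings
\begin{align*}
H^*(BSO(2n),\Q)&=\Q[c_2,c_4,\ldots,c_{2n-2},\chi_n],\\
H^*(BSO(2n),\Z/2)&=\Z/2\,[w_2,w_3,\ldots,w_{2n}],
\end{align*}
and $c_j$ reduces modulo $2$ to $w_j^2$.
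\end{itemize}

\section{The Edidin--Graham class}

Let $G=SO(2n)$ act on $V=\C^{2n}=\C^2\perp\C^{2n-2}$. The plane $\C^2$ is the
sum of two isotropic lines, and the action on either one identifies $SO(2)$
with $\C^*$. Their first Chern classes in cohomology are $\pm\chi_1$. Let
$\ell$ be the line for which $y_1:=c_1(\ell^\vee)$ maps to $\chi_1$. Then
$CH^*BSO(2)=\Z[y_1]$.

Now let $n\geq2$. Put $\bP=\bP(V)$, with $\pi$, $L$ and $h$ as in (b). Let
$i:Q\to\bP$ be the quadric of isotropic lines, and let $\rho=\pi\circ i$. We
keep the names $c_j$ and $h$ for the pull-backs of these classes. The
quadratic form is an invariant section of $(L^\vee)^{\otimes2}$ cutting out
$Q$, so
\begin{equation}\label{degree}
i_*1=2h,\qquad \rho_*(h^{2n-2})=\pi_*(2h^{2n-1})=2.
\end{equation}

By Witt's theorem $G$ is transitive on $Q$. The stabilizer of $\ell$ has Levi
factor $SO(2)\times SO(2n-2)$, so (c) and (d) give
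\begin{equation}\label{quadric}
CH^*_G(Q)=(CH^*BSO(2n-2))[h].
\end{equation}
For a Chow or cohomology class $a$ on $BSO(2n-2)$, write $a'$ for the
corresponding class on $Q$. It is the characteristic class $a$ of the
$SO(2n-2)$-bundle $L^\perp/L$. The Levi factor acts on $V$ as
$\ell\oplus\ell^\vee\oplus\C^{2n-2}$. Hence the total Chern class and the
Euler class satisfy
\begin{equation}\label{whitney}
\rho^*c=(1-h^2)\,c',\qquad \rho^*\chi_n=h\,\chi'_{n-1}.
\end{equation}

\begin{definition}\label{def}
For $n\geq2$, set $y_n=\rho_*(h^{2n-1}y'_{n-1})\in CH^nBSO(2n)$.
\end{definition}

This is Edidin and Graham's definition, written one quadric at a time. To see
this, let $p:Fl\to pt$ be the variety of isotropic flags
$0=E_0\subset E_1\subset\cdots\subset E_{n-1}$ in $V$. It is the tower of
quadric bundles obtained by repeatedly passing from $V$ to $L^\perp/L$. At the
top, $\ell$ selects an isotropic line $E_n/E_{n-1}$ in
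$E_{n-1}^\perp/E_{n-1}$. With $h_k=c_1((E_{n-k+1}/E_{n-k})^\vee)$, iterating
Definition \ref{def} gives
$$y_n=p_*(h_1h_2^3\cdots h_n^{2n-1})
=(-1)^np_*\bigl(h_2^2h_3^4\cdots h_n^{2n-2}\,c_n(E_n)\bigr).$$
The last push-forward is the defining formula of \cite[\S6]{EG}, where the
class is determined up to a sign that depends on the orientation.

\begin{proposition}\label{euler}
We have $c_jy_n=0$ for odd $j$, and $\cl(y_n)=2^{n-1}\chi_n$.
\end{proposition}

\begin{proof}
For $n=1$ this holds because $c_1=0$ and by the choice of $\ell$. Let $n\geq2$
and assume the result for $n-1$. If $j$ is odd, then
$\rho^*c_j=c'_j-h^2c'_{j-2}$ annihilates $y'_{n-1}$. So $c_jy_n=0$ by the
projection formula. Next, (\ref{whitney}) and (\ref{degree}) give
\[
\cl(y_n)=2^{n-2}\rho_*(h^{2n-1}\chi'_{n-1})
=2^{n-2}\chi_n\,\rho_*(h^{2n-2})=2^{n-1}\chi_n.\qedhere
\]
\end{proof}

\section{Generators and Relations}

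Let $R$ be the subring of $CH^*BSO(2n)$ generated by the $c_j$.

\begin{proposition}\label{gen}
$CH^*BSO(2n)=R+Ry_n$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=1$ was seen above, so let $n\geq 2$. In
this proof, a \emph{polynomial} means an integer polynomial in
$h,c_1,\ldots,c_{2n}$.

By Witt's theorem $G$ is transitive on $\bP-Q$. The stabilizer of a
non-isotropic line is $O(2n-1)$, acting in the standard way on the orthogonal
complement and by the determinant on the line. By (c) and Lemma \ref{orth},
$CH^*_G(\bP-Q)$ is generated by the Chern classes of $L^\perp\cong V/L$. Since
$c(V/L)=c(V)/(1-h)$, every class on $\bP-Q$ is a polynomial.

On $Q$, the $c'_j$ are polynomials by (\ref{whitney}). By (\ref{quadric}) and
the inductive hypothesis, every class on $Q$ therefore has the form
$g_0+gy'_{n-1}$ with $g_0$ and $g$ polynomials. By (\ref{degree}), its
push-forward to $\bP$ is $2hg_0+g\,i_*y'_{n-1}$.

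Now take $a\in CH^dBSO(2n)$. By (a) and the last two paragraphs, there are
polynomials $f$ and $g$ with
$$\pi^*a=f+g\,i_*y'_{n-1}.$$
Let $u,v\in\Z$ be their constant terms, and multiply by $h^{2n-1}$. By (b),
$h^{2n}$ lies in the ideal of $CH^*_G(\bP)$ generated by the $c_j$, so
$$h^{2n-1}\pi^*a\equiv u\,h^{2n-1}+v\,i_*(h^{2n-1}y'_{n-1})
\mod (c_1,\ldots,c_{2n}).$$
Apply $\pi_*$. By the projection formula, (b) and Definition \ref{def},
$$a=u+vy_n+\sum_{j=1}^{2n}c_ja_j$$
for some $a_j\in CH^*BSO(2n)$. Taking the part of degree $d$, we may assume
that $a_j$ has degree $d-j$. Induction on $d$ gives $a\in R+Ry_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\det V$ is trivial and $V\cong V^\vee$, we have $c_1=0$ and
$2c_{odd}=0$. Proposition \ref{euler} gives $y_nc_{odd}=0$ and
$\cl(y_n)=2^{n-1}\chi_n$.

Call a formal polynomial in $c_2,\ldots,c_{2n},y_n$ \emph{reduced} if it has
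the form
$$f+gy_n+t,$$
where $f,g\in\Z[c_2,c_4,\ldots,c_{2n}]$, and $t$ is a sum of distinct
monomials in $c_2,\ldots,c_{2n}$, each involving some $c_j$ with $j$ odd. By
Proposition \ref{gen} and the relations just listed, every element of
$CH^*BSO(2n)$ is represented by a reduced polynomial.

We claim that a reduced polynomial which vanishes in $H^*(BSO(2n),\Z)$ is the
zero polynomial. We use (e). In rational cohomology $t$ vanishes and
$c_{2n}=(-1)^n\chi_n^2$. So distinct monomials of $f+gy_n$ go to non-zero
multiples of distinct monomials in $c_2,c_4,\ldots,c_{2n-2},\chi_n$, the
exponent of $\chi_n$ being even for $f$ and odd for $gy_n$. Hence $f=g=0$.
Modulo $2$, the monomials of $t$ go to distinct monomials in
$w_2^2,\ldots,w_{2n}^2$. Hence $t=0$, proving the claim.

It follows that $\cl$ is injective. In particular
$y_n^2=(-1)^n2^{2n-2}c_{2n}$, since both sides map to $2^{2n-2}\chi_n^2$. The
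ring presented in the theorem therefore maps onto $CH^*BSO(2n)$. Every element
of that ring is also represented by a reduced polynomial, so the claim shows
that this map is injective.
\end{proof}

The main theorem of \cite{Field2}, which was the input to the original proof,
now follows as a consequence.

\begin{corollary}
$CH^*(Gl(2n)/SO(2n))=\Z\oplus\Z y_n$.
\end{corollary}

\begin{proof}
For any closed subgroup $H\subset Gl(m)$, the ring $CH^*(Gl(m)/H)$ is the
quotient of $CH^*BH$ by $c_1,\ldots,c_m$ \cite[\S14]{Totaro}. Set the $c_j$
equal to zero in Theorem \ref{main}.
\end{proof}

\end{document}
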